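\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\hrg}{\widehat{\rg}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\Chr}{\mathrm{Chr}}
\newcommand{\Sch}{\mathrm{Sch}}
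\newcommand{\rSN}{\mathrm{SN}}
\newcommand{\SN}{Schr\"odinger-Newton\ }
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{On the \SN group:\\ a derivation by mass balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Lazzarini have identified the symmetries of the \SN (SN) equation on an
$(n+2)$-dimensional Bargmann manifold: they rescale the metric and the null vector field by
factors subject to $\lambda^{2-n/2}\nu^3=1$. We give a short proof of this theorem. A rescaling
can only add a uniform density to the source of the Ricci tensor, and a normalized wave function
leaves no room for such a density, whose value is therefore never needed. The unitary
representation, the dynamical exponent $z=(n+2)/3$ and the exceptional case $n=4$ follow.
\end{abstract}

\tableofcontents

\section{Introduction}

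A quantum particle of mass $m$ in $\bR^n$, $n>2$, attracted by its own probability cloud obeys the
\SN (SN) equation \cite{Dio,Pen}, namely
\begin{equation}
i\hbar\frac{\partial\phi}{\partial t}=-\frac{\hbar^2}{2m}\Delta_{\bR^n}\phi+mU\phi
\qquad\&\qquad
\Delta_{\bR^n}U=4\pi Gm\,|\phi|^2
\label{SNEq}
\end{equation}
where $\phi$ has unit $L^2$ norm and $U$ is given by Newton's integral.

For $n=3$, the Lie point symmetries of this system were obtained by Robertshaw and Tod \cite{RT},
and Giulini and Gro{\ss}ardt \cite{GG} found a scaling which changes the mass. Duval and Lazzarini
\cite{DL} then wrote the equation on an arbitrary Bargmann manifold, thus allowing for curved space
and Coriolis forces in any dimension. Their main theorem says that its maximal invariance group is
the group~(\ref{SN}) below. Lazzarini and Marsot \cite{LM} have carried their method over to spinors.

The proof in \cite{DL} takes as input the conformal covariance of the Yamabe operator and the
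conformal transformation law of the Ricci tensor. From the latter it extracts a Schwarzian
derivative, which is required to vanish. The equations are examined under rescalings, and then
again under diffeomorphisms.

Our purpose is to show that the theorem needs none of these three ingredients. We assume only the
formula for the Levi-Civita connection and the definitions of curvature and of the Laplacian.
Counting indices shows that a rescaling adds to the gravitational source \emph{some} density which
is uniform in space. Necessity follows because the density of the particle is not uniform.
Sufficiency, in the only delicate case $n=4$, follows because the total mass is the same before and
after, so that the uniform density integrates to zero.

The framework and the final count of powers of $\lambda$ and $\nu$ are those of \cite{DL}. That a
change of time produces a cosmological term was stressed by Gibbons \cite{Gib}, and the rescalings
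involved go back to Brinkmann \cite{Bri}; see also \cite{DGH}. What we add is that this term can be
disposed of without being computed. This also settles a point left implicit in \cite{DL}: two
conditions are derived there, only one is kept in the definition of the group, and for $n=4$ an
argument is needed to drop the other.

\medskip

The plan is the following. Sections \ref{BargmannSection} and \ref{SNSection} contain the
definitions. The whole proof occupies Sections \ref{ScalingSection} and \ref{MainSection}. The rest
of Section \ref{GroupSection} shows that the hypothesis of non-uniformity, tacit in \cite{DL},
cannot be removed, and recovers the explicit formulas for the spatially flat model. Section
\ref{ConclusionSection} concludes.

\section{Bargmann structures: a reminder}\label{BargmannSection}

\subsection{Clock and slices}

Let $(M,\rg)$ be a connected Lorentz manifold of dimension $n+2$, with $n\geq1$. Together with a
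null and parallel vector field $\xi$ generating a principal $(\bR,+)$-action, it forms a
\emph{Bargmann structure} \cite{DBKP}. The space of orbits, $\cM$, is spacetime. The \emph{clock}
$\theta=\rg(\xi)$ is a parallel null $1$-form, which descends to $\cM$. We call \emph{slices} the
connected leaves $\Sigma\subset\cM$ of its kernel. They inherit from $\xi^\perp/\bR\xi$ a Riemannian
metric, whose measure is denoted by $\vol$.

A smooth function $F$ on $M$ is a \emph{function of time} if $dF=F'\theta$ for some function $F'$,
i.e., if $F$ is constant over each slice. Since $dF'\wedge\theta=ddF=0$, the derivative $F'$ is again
a function of time. We have $\nabla dF=F''\theta\otimes\theta$ and, $\theta$ being null,
\begin{equation}
\xi(F)=0
\qquad\&\qquad
\Delta(\rg)F=0
\label{time}
\end{equation}
where $\Delta(\rg)=\Div\grad$ is the Laplace-Beltrami operator.

\subsection{Chronoprojective maps}

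A diffeomorphism $\Phi:(M,\rg,\xi)\to(\widehat M,\hrg,\hxi)$ between Bargmann manifolds is
\emph{chronoprojective} if
\begin{equation}
\Phi^*\hrg=\lambda\,\rg
\qquad\&\qquad
\Phi^*\hxi=\nu\,\xi
\label{Chr}
\end{equation}
for smooth functions $\lambda>0$ and $\nu\neq0$. Such maps of a structure onto itself form the group
$\Chr(M,\rg,\xi)$, in which $\nu=1$ defines the \emph{Schr\"odinger group} $\Sch(M,\rg,\xi)$. Maps
defined only during an interval of time are included by shrinking $M$ and $\widehat M$. As in
\cite{DL}, symmetries are sought, and maximality is understood, among chronoprojective maps.

\section{The \SN equation}\label{SNSection}

A wave function is a smooth complex density
\begin{equation}
\Psi=\psi\,|\Vol(\rg)|^{w}
\qquad\&\qquad
w=\frac{n}{2n+4}.
\label{Psi}
\end{equation}
Following \cite{DL}, we say that $\Psi$ is a \emph{solution of mass $m>0$} on $(M,\rg,\xi)$ if
\begin{equation}
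\boxed{\;
\Delta(\rg)\psi=0
\qquad\&\qquad
\frac{\hbar}{i}\,\xi(\psi)=m\,\psi
\;}
\label{Wave}
\end{equation}
and
\begin{equation}
\boxed{\;
\Ric(\rg)=4\pi Gm\,\rho\;\theta\otimes\theta.
\;}
\label{Field}
\end{equation}
Here $|\psi|$ descends to $\cM$ by (\ref{Wave}), and the probability density is defined on each slice
by
\begin{equation}
\rho=\frac{|\psi|^2}{\Vert\Psi\Vert_\Sigma^2}
\qquad\&\qquad
0<\Vert\Psi\Vert^2_\Sigma=\int_\Sigma|\psi|^2\,\vol<\infty.
\label{rho}
\end{equation}
In \cite{DL} the first equation is written with the Yamabe operator, which differs from
$\Delta(\rg)$ by a multiple of the scalar curvature. The trace of (\ref{Field}) says that this
curvature is zero, so the two systems have exactly the same solutions.

The \emph{spatially flat} structures are those on $\bR^n\times I\times\bR\ni(\bx,t,s)$, with $I$ an
open interval, given by $\xi=\partial/\partial s$ and
\begin{equation}
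\rg_\varpi=\Vert d\bx\Vert^2+2\,dt\,(ds+\varpi)
\qquad\&\qquad
\varpi=\omega_i(\bx,t)\,dx^i-U(\bx,t)\,dt.
\label{flat}
\end{equation}
If $\omega_i=0$ and $\psi=e^{ims/\hbar}\phi(\bx,t)$ is normalized, (\ref{Wave}) and (\ref{Field})
become (\ref{SNEq}); see \cite{DBKP,DL}.

\section{Rescalings of the SN equation}\label{ScalingSection}

In this section $(M,\rg,\xi)$ is a Bargmann structure, and
\begin{equation}
\hrg=\lambda\,\rg,\qquad\hxi=\nu\,\xi,\qquad\hbox{whence}\qquad
\htheta=\lambda\nu\,\theta.
\label{hat}
\end{equation}

\subsection{The admissible factors}

\begin{lem}\label{Factors}
The triple $(M,\hrg,\hxi)$ is a Bargmann structure if and only if $\nu$ is constant and $\lambda$ is
a function of time.\footnote{The statement is known, see \cite{DL}. For $\nu=1$, the use of the
closedness of the clock is found in \cite{DGH}.}
\end{lem}

\begin{proof}
A vector field is parallel exactly when it is Killing and its dual $1$-form is closed. Now
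\[
L_{\hxi}\,\hrg=\nu\,\xi(\lambda)\,\rg+\lambda\,(d\nu\otimes\theta+\theta\otimes d\nu)
\qquad\&\qquad
d\htheta=d(\lambda\nu)\wedge\theta.
\]
A tensor of rank at most $2$ cannot cancel a nonzero multiple of $\rg$, which has rank $n+2$. So the
first expression vanishes if and only if $\xi(\lambda)=0$ and $d\nu=0$. The second one then vanishes
if and only if $\lambda$ is a function of time, a condition which includes $\xi(\lambda)=0$.
\end{proof}

We assume from now on that $\lambda$ and $\nu$ are of this kind.

\subsection{A uniform background}

\begin{lem}\label{Uniform}
There is a function of time $\sigma$, equal to zero if $\lambda$ is constant, such that
\begin{equation}
\boxed{\;
\Ric(\hrg)=\Ric(\rg)+\sigma\,\theta\otimes\theta.
\;}
\label{sigma}
\end{equation}
\end{lem}

\begin{proof}
Put $f=\lambda'/(2\lambda)$. By the formula for the Christoffel symbols, the two Levi-Civita
connections differ by $fB$, where
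\[
B^c_{ab}=\delta^c_a\,\theta_b+\delta^c_b\,\theta_a-\rg_{ab}\,\theta^c
\]
is parallel. The difference of the Ricci tensors is therefore a sum of contractions of
$\nabla(fB)=f'\,\theta\otimes B$ and of $f^2B\otimes B$. Each monomial contains exactly two factors
$\theta$, the other tensors being metrics and Kronecker symbols. Either the two factors are contracted
with each other, which gives zero, or they carry the two free indices. Hence (\ref{sigma}) holds,
with $\sigma$ a linear combination of $f'$ and $f^2$ with constant coefficients.
\end{proof}

\subsection{The wave function}

\begin{lem}\label{WaveLemma}
If $\Psi$ satisfies (\ref{Wave}) and (\ref{rho}) for $(\rg,\xi)$, the same density $\Psi$ satisfies
them for $(\hrg,\hxi)$. Its norms are unchanged, and
\begin{equation}
\boxed{\;
\hm=\nu\,m
\qquad\&\qquad
\hrho=\lambda^{-\frac n2}\rho.
\;}
\label{hm}
\end{equation}
\end{lem}

\begin{proof}
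Put $a=\lambda^{n/4}$. Then $\hpsi=\psi/a$ by (\ref{Psi}), while $\hvol=a^2\,\vol$. This gives the
norms and~$\hrho$. The mass follows from $\xi(a)=0$. Lastly, $\Vol(\hrg)=\lambda a^2\,\Vol(\rg)$, so
that, with divergence and gradient taken for $\rg$,
\[
\lambda a^2\,\Delta(\hrg)\hpsi
=\Div\big(a^2\grad(\psi/a)\big)
=a\,\Delta(\rg)\psi-\psi\,\Delta(\rg)a=0
\]
by (\ref{Wave}) and (\ref{time}).
\end{proof}

\section{The maximal invariance group}\label{GroupSection}

\subsection{Determination of the SN group}\label{MainSection}

Let $\Phi$ be a chronoprojective map (\ref{Chr}). Our definitions involve no coordinates, so we may
use $\Phi$ to identify $\widehat M$ with $M$. The target then becomes the rescaled structure
(\ref{hat}), and $\Phi_*\Psi$ becomes $\Psi$. The three lemmas thus apply to $\Phi$, and
(\ref{sigma}) defines its function $\sigma$.

\begin{thm}\label{Main}
Let $\Psi$ be a solution of mass $m$ on $(M,\rg,\xi)$, and $\Phi$ a chronoprojective map onto
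$(\widehat M,\hrg,\hxi)$. Then $\Phi_*\Psi$ has mass $\nu m$, and the same norm as $\Psi$ on
corresponding slices. Put $\kappa=\lambda^{2-\frac n2}\nu^3$.
\begin{enumerate}
\item[(i)] If $\kappa=1$ and $\sigma=0$, then $\Phi_*\Psi$ is a solution.
\item[(ii)] Conversely, if $\Phi_*\Psi$ is a solution and $|\psi|$ is constant on no
slice,\footnote{By (\ref{rho}) this is automatic when the slices have infinite volume. Section
\ref{Postscript} shows that a single slice on which $|\psi|$ is not constant is enough, and that (ii)
can fail if there is none.} then $\kappa=1$ and $\sigma=0$.
\item[(iii)] If $n\neq4$, then $\kappa=1$ implies $\sigma=0$. The same is true for $n=4$ if the target
carries some solution of mass $m$, in particular if it coincides with the source.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{WaveLemma} takes care of everything but the field equation. By (\ref{hat}) and (\ref{hm}),
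its right-hand side is multiplied by $\nu\cdot\lambda^{-n/2}\cdot(\lambda\nu)^2=\kappa$. By
(\ref{sigma}), it therefore holds on the target if and only if
\begin{equation}
\boxed{\;
\sigma=4\pi Gm\,(\kappa-1)\,\rho.
\;}
\label{Balance}
\end{equation}
This proves (i), as $\kappa=1$ also ensures $\nu m>0$. It proves (ii) as well, because $\sigma$ and
$\kappa$ are constant on each slice and $\rho$ is not.

For (iii), let $\kappa=1$. If $n\neq4$, then $\lambda$ is constant like $\nu$, and $\sigma=0$. If
$n=4$, then $\nu=1$, $\htheta=\lambda\theta$ and $\hvol=\lambda^2\vol$. Let $\rho_1$ be the
probability density of a solution of mass $m$ on the target. Subtracting the two field equations
gives $\sigma=4\pi Gm\,(\lambda^2\rho_1-\rho)$. So $\sigma$ is integrable on each slice, and
\[
\int_\Sigma\sigma\,\vol
=4\pi Gm\left(\int_\Sigma\rho_1\,\hvol-\int_\Sigma\rho\,\vol\right)=4\pi Gm\,(1-1)=0.
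\]
Being constant on $\Sigma$, the function $\sigma$ vanishes.
\end{proof}

Take now the target equal to the source. Since
$\kappa_{\Phi_1\circ\Phi_2}=(\kappa_{\Phi_1}\circ\Phi_2)\,\kappa_{\Phi_2}$, the set
\begin{equation}
\boxed{\;
\rSN(M,\rg,\xi)=\{\Phi\in\mathrm{Diff}(M)\mid
\Phi^*\rg=\lambda\rg,\ \Phi^*\xi=\nu\xi,\ \lambda^{2-\frac n2}\nu^3=1\}
\;}
\label{SN}
\end{equation}
is a subgroup of $\Chr(M,\rg,\xi)$. By (i) and (iii) it permutes the solutions. By (ii) it is
\emph{maximal}: no other chronoprojective transformation sends even one non-uniform solution to a
solution. The action $\Psi\mapsto\Phi_*\Psi$ is linear on densities and preserves norms; it is the
\emph{unitary representation} of \cite{DL}. Finally, the constraint reads
\begin{equation}
\lambda=\nu^{\frac{6}{n-4}},\quad\nu>0\quad(n\neq4)
\qquad\hbox{or}\qquad
\nu=1\quad(n=4)
\label{cases}
\end{equation}
so that $\rSN(M,\rg,\xi)=\Sch(M,\rg,\xi)$ for $n=4$. This completes the proof of the theorem of Duval
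and Lazzarini.

\begin{rmk}
Integrating (\ref{Field}) over a slice shows that $(\rg,\xi)$ determines $m$. A symmetry with
$\nu\neq1$ must therefore change the gravitational field along with the wave function, as do the
dilations of \cite{DL,GG}. This is why Theorem \ref{Main} allows the target to differ from the source.
\end{rmk}

\subsection{A Schwarzian postscript}\label{Postscript}

The value of $\sigma$ has played no part so far, but it is easily found. The contractions
$\theta_cB^c_{ab}=2\theta_a\theta_b$, $B^c_{cb}=(n+2)\theta_b$ and
$B^c_{ad}B^d_{cb}=(n+4)\theta_a\theta_b$ give
\[
\sigma\,\theta_a\theta_b
=f'\big(\theta_cB^c_{ab}-\theta_aB^c_{cb}\big)+f^2\big(B^c_{cd}B^d_{ab}-B^c_{ad}B^d_{cb}\big)
=n\,(f^2-f')\,\theta_a\theta_b
\]
that is,
\begin{equation}
\sigma=n\,\frac{u''}{u}
\qquad\hbox{where}\qquad
u=\lambda^{-\frac12}.
\label{value}
\end{equation}
If $\lambda=\varphi'$, this is $-n/2$ times the Schwarzian derivative of $\varphi$. Thus $\sigma=0$ is
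the Schwarzian condition of \cite{DL}. We can now see exactly how far (ii) extends.

\bigskip
$\bullet$ \emph{One non-uniform slice suffices.} The function $\rho$ is smooth by (\ref{Field}). If it
is not constant on some slice, the open set where $d\rho\wedge\theta\neq0$ is not empty, and
(\ref{Balance}) gives $\kappa=1$ on that set. For $n=4$, $\kappa$ is constant, so $\kappa=1$
everywhere. For $n\neq4$, we have $u=u_0:=\nu^{-3/(n-4)}$ on that set, and (\ref{Balance}) reads
\[
n\,u''=4\pi Gm\,\rho\,(\nu^3u^{n-4}-1)\,u.
\]
Along any curve parametrized by a local time $t$, with $\theta=dt$, this is a second-order ordinary
differential equation, solved by the constant $u_0$. By uniqueness, the nonempty closed set
$\{u=u_0,\ u'=0\}$ is open, hence equal to $M$. In both cases $\kappa=1$ on $M$, and $\sigma=0$ by
(\ref{Balance}).

\bigskip
$\bullet$ \emph{Uniform solutions are a true exception.} Take $n=3$, replace $\bR^3$ by a flat torus
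of unit volume in the flat metric $\rg_0$ of (\ref{flat}), and put
\[
\rg=v^{-2}\,\rg_0,\qquad v=1+\tfrac{2\pi}{3}Gm\,t^2,\qquad
\Psi=e^{ims/\hbar}\,|\Vol(\rg_0)|^w.
\]
By Lemmas \ref{Factors} and \ref{WaveLemma}, this is a Bargmann structure on which (\ref{Wave}) holds,
with $\theta=v^{-2}dt$ and $\rho=v^3$. By (\ref{value}), both sides of (\ref{Field}) equal
$4\pi Gm\,v^{-1}dt\otimes dt$. The translation $t\mapsto t+1$ is chronoprojective and fixes the
solution $\Psi$, although $\kappa=v(t)/v(t+1)$ is not identically $1$.

\subsection{The spatially flat model}

Here the slices have infinite volume, so Theorem \ref{Main} applies to every solution. Let
$\Phi:(\bx,t,s)\mapsto(\hat\bx,\hat t,\hat s)$ be a chronoprojective map between two structures
(\ref{flat}), with $\sigma=0$. By (\ref{value}) we have $u=\gamma t+\delta$. Integration of
$d\hat t=\nu u^{-2}dt$ gives $\hat t=(\alpha t+\beta)/u$, with $\alpha\delta-\beta\gamma=\nu$. The
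classical transformation (cf.\ \cite{DGH})
\[
P(\bx,t,s)=\left(\frac{\bx}{u},\ \frac{\alpha t+\beta}{u},\
\frac1\nu\Big[s+\frac{\gamma\Vert\bx\Vert^2}{2u}\Big]\right)
\]
satisfies $P^*\xi=\nu\xi$, and $P^*\rg_0=u^{-2}\rg_0$ because
\[
\Big\Vert d\bx-\frac{\gamma\bx}{u}\,dt\Big\Vert^2
+2\,dt\;d\Big(\frac{\gamma\Vert\bx\Vert^2}{2u}\Big)=\Vert d\bx\Vert^2.
\]
Hence $P^*\rg_\varpi=u^{-2}\rg_{\nu P^*\varpi}$ for every $\varpi$. As $P$ and $\Phi$ have the same
factors and the same action on time, $K=P^{-1}\circ\Phi$ is an isometry between spatially flat
structures which preserves $\xi$ and $t$. It is a mere change of frame, possibly accelerated as in
\cite{RT}.

The transformations listed in \cite{DL} are those which are chronoprojective for $\rg_0$ itself. For
these $\sigma=0$, since $\rg_0$ is flat, and $K$ is an isometry of $\rg_0$, hence affine. Preservation
of $\xi$ and $t$ gives it the form $(A\bx+\bb t+\bc,\ t,\ s+\langle\mathbf p,\bx\rangle+qt+h)$.
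Preservation of $\rg_0$ then means $A\in\mathrm{O}(n)$, $\mathbf p=-A^{-1}\bb$ and
$q=-\frac12\Vert\bb\Vert^2$. Therefore
\begin{equation}
\hat\bx=\frac{A\bx+\bb t+\bc}{\gamma t+\delta},\qquad
\hat t=\frac{\alpha t+\beta}{\gamma t+\delta},\qquad
\hat s=\frac{s-\chi(\bx,t)}{\nu}
\label{action}
\end{equation}
where $\bb,\bc\in\bR^n$, $h\in\bR$ and
\[
\chi(\bx,t)=\langle\bb,A\bx\rangle+\frac12\Vert\bb\Vert^2t
-\frac{\gamma}{2}\,\frac{\Vert A\bx+\bb t+\bc\Vert^2}{\gamma t+\delta}-h.
\]
Like $P$, such a map is chronoprojective from $\rg_\varpi$ to $\rg_{\widehat\varpi}$, where
$\widehat\varpi=\nu^{-1}\Phi_*\varpi$. By Theorem~\ref{Main}, it sends solutions to solutions if and
only if $\nu^3u^{n-4}=1$.

\bigskip
$\bullet$ If $n=4$, this says $\alpha\delta-\beta\gamma=1$. We obtain the whole Schr\"odinger group of
$\rg_0$, inversions included.

\bigskip
$\bullet$ If $n\neq4$, it says that $\nu>0$, $\gamma=0$, $\delta=\nu^{-\frac{3}{n-4}}$ and
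$\alpha=\nu^{\frac{n-1}{n-4}}$. The group is generated by the isometries of $\rg_0$ preserving $\xi$
and by the dilations
\begin{equation}
\hat\bx=\nu^{\frac{3}{n-4}}\,\bx,\qquad
\hat t=\nu^{\frac{n+2}{n-4}}\,t,\qquad
\hat s=\nu^{-1}s.
\label{dilations}
\end{equation}
Time thus scales as the power
\begin{equation}
\boxed{\;z=\frac{n+2}{3}\;}
\end{equation}
of length. The formula holds for $n=4$ too, where $\alpha=1/\delta$ gives $z=2$.

\subsection{The representation on wave functions}

Write $\psi=e^{ims/\hbar}\phi(\bx,t)$ for $\Psi$, and
$\hpsi=e^{i\nu m\hat s/\hbar}\,\widehat\phi(\hat\bx,\hat t)$ for $\Phi_*\Psi$. The relation
$\hpsi\circ\Phi=\lambda^{-n/4}\psi$ from the proof of Lemma \ref{WaveLemma} and (\ref{action}) give
the unitary representation, in all dimensions, as
\begin{equation}
\boxed{\;
\widehat\phi(\hat\bx,\hat t)=|\gamma t+\delta|^{\frac n2}\;e^{im\chi(\bx,t)/\hbar}\;\phi(\bx,t)
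\;}
\label{rep}
\end{equation}
where $m$ is the mass before the transformation. For the dilations (\ref{dilations}) with $n=3$, we
get the solution $\widehat\phi(\bx,t)=\nu^{9/2}\phi(\nu^3\bx,\nu^5t)$ of mass $\nu m$ found in
\cite{GG}.

These symmetries also preserve the original non-local equation (\ref{SNEq}). Indeed, if
$\varpi=-U\,dt$, then $\widehat\varpi$ has the same form, with $U$ multiplied by $\nu^{-2}u^2$.
Newton's integral is multiplied by $\nu u^{n-2}$, since the mass is multiplied by $\nu$, distances are
divided by $u$, and probability is preserved. The two factors agree precisely when $\nu^3u^{n-4}=1$.

\section{Conclusion \& outlook}\label{ConclusionSection}

The SN group is determined by Equation (\ref{Balance}), in which a uniform density faces a multiple of
a probability density. Comparing two points of a slice yields maximality, and comparing total masses
yields invariance in the critical dimension.

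The wave equation entered through Lemma \ref{WaveLemma} alone. The proof of Theorem \ref{Main}
therefore applies to any matter field for which that lemma holds; the L\'evy-Leblond field of
\cite{LM} is the natural next case to examine.

\end{document}
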